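\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\Obs}{\mathcal{R}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\let\geq\geqslant
\let\leq\leqslant

\title{Tight Exponents for Beacon-Based Coverage and Routing\\
in Rectilinear Polyhedra of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every fixed dimension $d$, the exponent of the number of beacons
needed to cover a rectilinear polyhedron with $n$ vertices, or to route between all
pairs of its points. In the worst case both numbers are $n^{\tau(d)+o(1)}$, where
$\tau(d)$ is the largest fractional covering number of an intersecting family of
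subsets of a $d$-element set. For $d=2,\dots,7$ the exponents are
$1,\frac32,\frac53,\frac95,2,\frac73$, and $\tau(d)$ is asymptotic to $\sqrt d$.
The same exponent governs the classical art gallery problem for rectilinear polyhedra,
their partitions into boxes or convex pieces, and binary space partitions of $n$
disjoint boxes. In three dimensions we obtain the tight bound $\Theta(n^{3/2})$ for
both beacon problems.
\end{abstract}

\section{Introduction} \label{sec:intro}

A \emph{beacon} is a point of a domain $P$ that can be switched on to pull objects
towards itself. An object responds by steepest descent of its distance to the beacon.
It travels straight while it can, and slides along the boundary of $P$ when it must.
If it arrives, the beacon is said to \emph{attract} its starting point. It may
instead come to rest behind a wall. A beacon attracts every point that it sees, and
usually many more.

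The model is due to Biro et al.~\cite{biro,bgikm}, who posed two problems about it.
A set $B$ of beacons \emph{covers} $P$ if each point of $P$ is attracted by some
member of $B$. It \emph{routes} $P$ if for all $s,t\in P$ there is a sequence
$s,b_1,\dots,b_k,t$, with $k\geq0$ and $b_1,\dots,b_k\in B$, in which each point is
attracted by the next. One asks how large $B$ has to be, in the worst case, when $P$
has $n$ vertices.

For simple rectilinear polygons the answers are known exactly. Bae, Shin and
Vigneron~\cite{bsv} proved that the bound for coverage is $\lfloor n/6\rfloor$, and
Shermer~\cite{shermer} improved their routing bound to the tight value
$\lfloor (n-4)/3\rfloor$. These are the beacon counterparts of the rectilinear art
gallery theorem, whose bound is $\lfloor n/4\rfloor$ point guards~\cite{kkk}.

Beyond the plane, even the order of growth has been unknown. In $\R^3$,
Aldana-Galv\'an et al.~\cite{aldana} showed that beacons at all the vertices may fail
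to cover a rectilinear polyhedron, and gave tight linear bounds for the special class
of orthotrees. Cleve and Mulzer~\cite{cm} gave a tight routing bound in terms of the
size of a tetrahedralization, which can be superlinear in $n$. For guards in
rectilinear polyhedra in $\R^3$ the answer is $\Theta(n^{3/2})$, by a construction of
Seidel~\cite[Chapter~10]{orourke} and the binary space partitions (BSPs) of Paterson
and Yao~\cite{py92}; see also~\cite[Section~3.3]{viglietta}. Seidel's bound does not
carry over directly to beacons, since an object can slide around his obstacles.

In higher dimensions the underlying partition problem has itself remained open; see
the survey by T\'oth~\cite{toth}. The general upper bound for a BSP of $n$ disjoint
facets is $O(n^{d-1})$ for $d\geq3$~\cite{py90}. Dumitrescu, Mitchell and
Sharir~\cite{dms} proved the bound $O(n^{d/(d-k)})$ for $k$-dimensional axis-parallel
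boxes, showed that it is tight for disjoint boxes when $k<d/2$, and obtained
$\Theta(n^{5/3})$ for disjoint two-dimensional boxes in $\R^4$. Hershberger, Suri and
T\'oth~\cite{hst} proved $O(n^{(d+1)/3})$ for boxes that tile their bounding box.
To our knowledge, the exponents in all earlier upper bounds for arbitrary disjoint
boxes grow linearly with $d$, and those in all earlier lower bounds are less than $2$.

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\hline
 & Known lower bound & Known upper bound & This paper\\
\hline\hline
Beacons, $d=3$ & $\Omega(n)$ \cite{aldana} & $O(n^{3/2})$ \cite{py92}
 & $\Theta(n^{3/2})$\\
Beacons, $d\geq4$ & $\Omega(n)$ & $n^{O(d)}$ & $n^{\tau(d)+o(1)}$\\
Guards, $d\geq4$ & $\Omega(n^{3/2})$ \cite{orourke} & $n^{O(d)}$
 & $n^{\tau(d)+o(1)}$\\
BSP of disjoint boxes & exponent $<2$ \cite{dms} & $n^{O(d)}$ \cite{dms,py90}
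 & $n^{\tau(d)+o(1)}$\\
\hline
\end{tabular}
\caption{Worst-case bounds in $\R^d$. The beacon bounds apply to both coverage and
routing. The exponent satisfies $(1-o(1))\sqrt d\leq\tau(d)\leq\sqrt d$.}
\label{tbl:summary}
\end{table}

\paragraph{Our results.}
We find the exact exponent of all these problems in every dimension.
(See Table~\ref{tbl:summary}.) It is the largest fractional covering number $\tau(d)$
of an intersecting family on $d$ points, a classical quantity that we review in
Section~\ref{sec:exponent}. Intersecting families appear because two axis-parallel
flats can be disjoint only if some coordinate is constant on both.

In Section~\ref{sec:coverage} we construct rectilinear polyhedra, homeomorphic to a
ball, that need $n^{\tau(d)}/\log^{O(1)}n$ beacons for coverage. We then partition any
rectilinear polyhedron with $n$ vertices into $n^{\tau(d)+o(1)}$ boxes. The numbers of
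guards and of convex pieces lie between the numbers of beacons and of boxes, so their
exponents are determined as well. We also deduce the bound for BSPs, and we remove the
lower-order factors when $d=3$. Section~\ref{sec:routing} gives the same bounds for
routing.

In particular, more than quadratically many beacons are needed from dimension $7$ on.
Also, for $d=q^2+q+1$ with $q\geq2$, the art gallery exponent equals $d/(q+1)$ if and
only if there is a projective plane of order $q$.

\section{Preliminaries} \label{sec:pre}

The dimension $d\geq2$ is fixed, and implied constants may depend on it. We write
$[d]=\{1,\dots,d\}$, and $\log$ is to base $2$. A \emph{box} is a product of $d$
compact intervals. An \emph{open box} is a product of $d$ open intervals, which may be
unbounded. A \emph{rectilinear set} is a finite union of full-dimensional boxes. A
\emph{rectilinear polyhedron} is a connected rectilinear set, and it is \emph{simple}
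if it is homeomorphic to a closed ball.

Near each of its points $p$, a rectilinear set $P$ coincides with $p+T_p$, where $T_p$
is a union of closed orthants. We call $T_p$ the \emph{cone} of $P$ at $p$. Coordinate
$i$ is \emph{pinned} at $p$ if $T_p$ is not invariant under translations along the
$i$-th axis. Let $S(p)\subseteq[d]$ be the set of pinned coordinates. Then
$p\in\bd P$ if and only if $S(p)\neq\emptyset$, and $p$ is a \emph{vertex} if
$S(p)=[d]$.

Let $b\in P$ be a beacon. The directions of steepest descent at $p$ are given by the
points of $T_p$ nearest to $b-p$. We call such a point, if it is nonzero, a
\emph{velocity} at $p$. An \emph{attraction path} is a polygonal path in $P$ that
leaves each of its points, except the last, in the direction of a velocity. We say
that $b$ attracts $p$ if some attraction path leads from $p$ to $b$.

Given a velocity $v$ at $p$, call coordinate $i$ \emph{stalled} if $v_i\neq b_i-p_i$.
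The projection of a vector onto an orthant replaces some of its coordinates by zero
and keeps the others. This gives the following.

\begin{observation} \label{obs:velocity}
A velocity $v$ at $p$ is obtained from $b-p$ by setting the stalled coordinates to
zero. Setting only a proper subset of them to zero gives a vector outside $T_p$.
In particular, along an attraction path each coordinate moves monotonically towards
the corresponding coordinate of $b$.
\end{observation}

Our lower bounds use no other property of velocities, so they do not depend on how
ties are broken. Our upper bounds use only straight motion. As usual, a guard $b$
\emph{sees} $p$ if the segment $pb$ lies in $P$.

\begin{observation} \label{obs:visible}
If $b$ sees $p$, then $b$ attracts $p$ along the segment $pb$. Hence, if $P$ is a union
of $M$ convex sets, then $M$ guards, and also $M$ beacons, suffice to cover it.
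\end{observation}

\section{The Exponent} \label{sec:exponent}

A family $\Fam$ of nonempty subsets of $[d]$ is \emph{intersecting} if every two of
its members meet. A \emph{fractional cover} of $\Fam$ is a vector $c\in\R_{\geq0}^d$
with $\sum_{i\in S}c_i\geq1$ for all $S\in\Fam$. Let $\tau^*(\Fam)$ be the minimum of
$\sum_i c_i$ over all fractional covers, and put
\[
 \tau(d)=\max\{\tau^*(\Fam):\Fam\text{ is an intersecting family on }[d]\}.
\]
A \emph{fractional matching} assigns weights $y_S\geq0$ to the members so that
$\sum_{S\ni i}y_S\leq1$ for all $i$. By linear programming duality, $\tau^*(\Fam)$ is
the largest total weight of a fractional matching.

The following facts are known; see Mills~\cite{mills} and the survey by
F\"uredi~\cite{furedi}. We include the short proofs. They serve only to evaluate our
bounds.

\begin{theorem} \label{thm:tau}
\begin{enumerate}[(a)]
\item $\tau(d)\leq\max_{k\in[d]}\min\{k,d/k\}\leq\sqrt d$.
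\item If $d=q^2+q+1$ with $q\geq2$, then $\tau(d)\leq d/(q+1)$, with equality if and
only if a projective plane of order $q$ exists.
\item $\tau(d)=(1-o(1))\sqrt d$ as $d\to\infty$.
\item For $d=2,\dots,7$, the values of $\tau(d)$ are
$1,\frac32,\frac53,\frac95,2,\frac73$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $k$ be the size of a smallest member of $\Fam$. The indicator vector of that
member is a fractional cover, and so is $(1/k,\dots,1/k)$.

(b) The inequality follows from (a). The lines of a projective plane, each with weight
$1/(q+1)$, attain it. Conversely, suppose $\tau^*(\Fam)=d/(q+1)$. This exceeds $q$, so
all members have size at least $q+1$. Take an optimal fractional matching $y$ that is
a basic solution, so that at most $d$ weights are positive. Since
$\sum_S y_S|S|\leq d$, each member $S$ of positive weight has size exactly $q+1$, and
\[
 q+1\geq\sum_{S'}y_{S'}|S\cap S'|\geq\frac{d}{q+1}+q\,y_S .
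\]
Thus $y_S\leq1/(q+1)$. It follows that exactly $d$ weights are positive and that
equality holds throughout. So these $d$ members meet pairwise in exactly one point.
They contain $d\binom{q+1}{2}=\binom d2$ distinct pairs of points, and hence form a
projective plane.

(c) The function $\tau$ is nondecreasing, planes exist for all prime orders, and the
ratio of consecutive primes tends to $1$.

(d) The cases $d=2$ and $d=7$ follow from (a) and (b). For $d=3,4,5$, the lower bounds
come from the families $\{12,13,23\}$, $\{12,13,14,234\}$ and $\{12,13,145,234,235\}$,
with weights $(\frac12,\frac12,\frac12)$, $(\frac13,\frac13,\frac13,\frac23)$ and
$(\frac15,\frac15,\frac35,\frac25,\frac25)$. For $d=6$, give weight $\frac12$ to the
four lines of the Fano plane that miss a fixed point. Part (a) gives the upper bounds
for $d=3,6$.

For $d=4,5$, the proof of (a) lets us assume that the smallest members have size $2$.
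They form a triangle or a star. For a triangle, put $\frac12$ on each of its points.
For a star with $1$, $2$, $3$ or $4$ leaves, put on the centre, on each leaf and on
each other point the values $(\frac12,\frac12,\frac14)$, $(\frac35,\frac25,\frac15)$,
$(\frac23,\frac13,0)$ or $(\frac34,\frac14,0)$, respectively. A member that contains
the centre also contains a leaf or two other points. A member that avoids the centre
contains all the leaves and has size at least $3$. So these are fractional covers.
Their totals are at most $\frac53$ for $d=4$ and at most $\frac95$ for $d=5$.
\end{proof}

From now on we write $\tau=\tau(d)$.

\section{Beacon-Based Coverage} \label{sec:coverage}

This section proves our main theorem.

\begin{theorem} \label{thm:coverage}
Every rectilinear polyhedron in $\R^d$ with $n$ vertices can be partitioned into
$n^{\tau}2^{O(\sqrt{\log n})}$ boxes, and hence can be covered by that many beacons.
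For every sufficiently large $n$, some simple rectilinear polyhedron with at most $n$
vertices needs $\Omega(n^{\tau}/\log^{d^2}n)$ beacons. Both bounds also hold for
guards, and for covers or partitions by convex sets.
\end{theorem}

The last sentence follows from the others by Observation~\ref{obs:visible}. We first
outline the two halves of the proof.

For the lower bound, we take an extremal intersecting family $\Fam$. For each
$S\in\Fam$ we place boxes that are short in the directions of $S$ and long in the
others. Any two kinds of boxes share a short direction, and there we interleave them,
so the boxes are disjoint. Seidel's three families of rods follow this pattern for
$\Fam=\{12,13,23\}$. In general, however, the boxes must stop segments of all
directions and lengths. We achieve this by using boxes of many shapes, placed in the
gaps of a Cantor set. A segment that escapes them must be very short in many
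coordinates, and the logarithms of its coordinate lengths yield a fractional cover
of $\Fam$. Shallow dents in the boxes prevent objects from sliding around them.

For the upper bound, we cut $P$ recursively. We weight its faces so that, in any cell,
almost all the weight is carried by faces that run through the whole cell. Their sets
of pinned coordinates form an intersecting family, and a fractional cover of this
family tells us how many cuts to make along each axis. Cutting one axis at a time goes
back to Paterson and Yao~\cite{py92}. The fact that disjoint objects cannot pass
through a cell in complementary directions was used by Dumitrescu et al.~\cite{dms}
in dimension four.

\subsection{Proof of the lower bound for coverage} \label{subsec:lower}

We begin by reducing attraction to a question about segments. A \emph{scene} consists
of a full-dimensional box $C$, a nonempty finite family $\Obs$ of pairwise disjoint
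boxes in $C$, each meeting exactly one facet of $C$, and a finite set $W$ of
\emph{witnesses}. The witnesses lie in the interior of $C$ and outside all boxes of
$\Obs$. A witness $s$ is \emph{hidden} from $b\in C$ if the segment from $s$ to the
midpoint $(s+b)/2$ meets a box of $\Obs$.

\begin{lemma} \label{lem:dents}
For every scene there is a simple rectilinear polyhedron $P$ with $O(|\Obs|)$ vertices
such that $W\subseteq P\subseteq C$, and no $b\in P$ attracts a witness that is hidden
from it.
\end{lemma}
\begin{proof}
For $R\in\Obs$, let $R^+$ be the set of points of $C$ within $\ell_\infty$-distance
$\eta$ of $R$. Let $\Gamma_i$ be the set of $i$-th coordinates of the corners of all
the boxes $R^+$. Choose $\eta>0$ small and generic. Then $C$, the boxes $R^+$ and $W$
still form a scene, and for some $\mu>0$ the $i$-th coordinate of every witness has
distance at least $\mu$ from $\Gamma_i$, for all $i$. Let $N=\sum_i|\Gamma_i|$, and let
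$\Delta$ be the longest side length of $C$. Choose $\varepsilon>0$ with
\[
 4\varepsilon<\min\{\eta,\mu\}\qquad\text{and}\qquad
 8\varepsilon N\Delta/\mu<\eta .
\]

Each $R^+$ has one facet in $\bd C$. For each of its other facets, shrink the facet by
$2\varepsilon$ at both ends of each of its $d-1$ directions, and call the result a
\emph{mouth}. The \emph{dent} of this facet is the box of depth $\varepsilon$ in $R^+$
that has the mouth as a facet. The dents are pairwise disjoint. Let $P$ be the closure
of $C\setminus\bigcup R^+$, together with all the dents. Thus $P$ arises from $C$ by
removing or attaching $O(|\Obs|)$ boxes, each along one facet that lies inside a flat
part of the boundary. So $P$ is a ball with $O(|\Obs|)$ vertices.

Suppose that $b\in P$ attracts $s\in W$, where $b\neq s$. Parametrize the attraction
path as $\gamma(t)$, with $\gamma(0)=s$, so that its right derivative is the velocity.
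Let $\sigma_i(t)$ be the total time in $[0,t]$ during which coordinate $i$ is not
stalled. By Observation~\ref{obs:velocity},
\begin{equation} \label{eq:motion}
 \gamma_i(t)=b_i+e^{-\sigma_i(t)}(s_i-b_i),\qquad \sigma_i(t)\leq t .
\end{equation}
In particular $b$ is not reached in finite time, so $\gamma(t)$ is defined for all
$t\geq0$. We consider only times $t\leq\ln2$. Then $\gamma_i(t)$ lies between $s_i$ and
$(s_i+b_i)/2$, so $\gamma(t)$ is in the interior of $C$. Call coordinate $i$
\emph{critical} at time $t$ if $\gamma_i(t)$ is within $2\varepsilon$ of $\Gamma_i$.
A critical coordinate satisfies
\begin{equation} \label{eq:critical}
 |b_i-\gamma_i(t)|\geq|\gamma_i(t)-s_i|\geq\mu-2\varepsilon\geq\mu/2 .
\end{equation}

We first claim that $\gamma(t)$ is not in the interior of any $R^+$. Otherwise the path
has entered a dent through its mouth, which is orthogonal to some axis $i$. Since
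coordinate $i$ is monotone, the path never returns to the mouth. So $b$ lies in the
dent, and $|b_i-\gamma_i(t)|\leq\varepsilon$. But coordinate $i$ is critical, which
contradicts~\eqref{eq:critical}.

Next, suppose that some coordinate is stalled at a time $t<\ln2$. Then $p=\gamma(t)$
lies on the boundary of a unique $R^+$. The vector $b-p$ is not in $T_p$, so it points
into the interior of $R^+$. By the first claim, the velocity does not. Hence there is
a facet of $R^+$ through $p$, orthogonal to some axis $i$, such that coordinate $i$ is
stalled. Setting only this coordinate of $b-p$ to zero gives a vector of $T_p$. By
Observation~\ref{obs:velocity}, no other coordinate is stalled. Moreover, $p$ is not in
the relative interior of the mouth of this facet, because such points are interior to
$P$. So some coordinate $j\neq i$ is critical, and it is not stalled.

By~\eqref{eq:critical}, a critical coordinate that is not stalled moves with speed at
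least $\mu/2$. It moves monotonically, so it spends time at most $8\varepsilon/\mu$ in
this state near each value of $\Gamma_j$. Therefore
$t-\sigma_i(t)\leq8\varepsilon N/\mu$ for all $i$ and all $t\leq\ln2$.

Finally, let $z(t)=b+e^{-t}(s-b)$. By~\eqref{eq:motion},
\[
 \|\gamma(t)-z(t)\|_\infty\leq 8\varepsilon N\Delta/\mu<\eta .
\]
If $z(t)$ were in some $R\in\Obs$, then $\gamma(t)$ would be in the interior of $R^+$,
contrary to the first claim. As $t$ runs through $[0,\ln2]$, the point $z(t)$ traces
the segment from $s$ to $(s+b)/2$. So $s$ is not hidden from $b$.
\end{proof}

We now build the scene. Fix an intersecting family $\Fam=\{S_0,\dots,S_{m-1}\}$ with
$\tau^*(\Fam)=\tau$. We may assume that $[d]\notin\Fam$: this member is redundant if
there is another, and the family $\{[d]\}$ can be replaced by $\{\{1\}\}$. For an
integer $L\geq1$, let
\[
 K=\Big\{\sum_{j=1}^L a_j3^{-j}:a_j\in\{0,2\}\Big\},\qquad
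 W=K^d,\qquad C=[-1,2]^d ,
\]
and let $\rho(x)$ be the distance from $x\in\R$ to $K$. A \emph{gap} is a component of
$\R\setminus K$. On each gap, $\rho$ is the minimum of at most two affine functions of
slope $\pm1$.

\begin{observation} \label{obs:cantor}
\begin{enumerate}[(a)]
\item For every integer $j\geq0$, at most $2^j+1$ gaps are longer than $3^{-j}$.
\item For $0\leq j\leq L$, an interval of length $4\cdot3^{-j}$ contains at most
$3\cdot2^{L-j}$ points of $K$.
\item Every interval of length $\ell\in(0,1]$ has a closed subinterval on which $\rho$
is affine with slope $\pm1$ and runs through a range $[a,a']$ with $a\geq\ell/72$ and
$a'-a\geq\ell/72$.
\end{enumerate}
\end{observation}
\begin{proof}
For $j\leq L$, the set $K$ is covered by $2^j$ intervals of length $3^{-j}$. Each holds
$2^{L-j}$ points, and they are at distance at least $3^{-j}$ from each other. This
gives (a) and (b); for $j>L$, part (a) is trivial. For (c), choose $j$ with
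$\ell/6<3^{-j}\leq\ell/2$. The given interval contains $[k3^{-j},(k+1)3^{-j}]$ for some
integer $k$. The open middle third of the latter misses $K$ and is longer than
$\ell/18$. The function $\rho$ is affine on one half of this middle third. Halve that
half again, and keep the part on which $\rho$ is larger.
\end{proof}

Define constants, depending only on $d$, by
\[
 w_0=1,\qquad \delta_i=\frac{w_{i-1}}{216\,m},\qquad
 w_i=\frac{\delta_iw_{i-1}}{72}\quad(i\in[d]),\qquad \kappa=w_d .
\]
For an integer $h\geq0$, the $h$-th \emph{band} of axis $i$ is the set
\[
 \big\{x\in[-\tfrac12,\tfrac32]:
 e^{-(2h+1)\delta_i}\leq\rho(x)\leq e^{-2h\delta_i}\big\}.
\]
Its \emph{radius} is $e^{-(2h+1)\delta_i}$ and its \emph{colour} is $S_{h\bmod m}$. The
connected components of a band are called \emph{pieces}, and inherit its radius and
colour. We write $r(I)$ for the radius of a piece $I$. The pieces of one axis are
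pairwise disjoint compact intervals that miss $K$.

For each $S\in\Fam$, fix an index $i(S)\notin S$. A \emph{box of type $S$} is a product
$I_1\times\dots\times I_d$ with the following properties:
\begin{itemize}
\item for $i\in S$, the factor $I_i$ is a piece of axis $i$ with colour $S$;
\item $\prod_{i\in S}r(I_i)\geq\kappa^d3^{-L}$;
\item $I_{i(S)}=[-1,\frac32]$, and all remaining factors are $[-\frac12,\frac32]$.
\end{itemize}
Let $\Obs$ be the family of all boxes of all types.

\begin{lemma} \label{lem:count}
The triple $(C,\Obs,W)$ is a scene, and $|\Obs|=O(L^{d-2}2^L)$.
\end{lemma}
\begin{proof}
Two distinct boxes of the same type use different pieces on some axis. Boxes of types
$S\neq S'$ use pieces of different colours on any axis in $S\cap S'$, and this set is
nonempty. So the boxes are pairwise disjoint. They miss $W$, and a box of type $S$
meets only the facet $x_{i(S)}=-1$ of $C$.

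Say that a piece or band has \emph{level} $j\geq0$ if its radius is in
$(3^{-j-1},3^{-j}]$. Each axis has $O(1)$ bands of level $j$. Such a band has at most
two pieces in each gap, and meets only gaps longer than $3^{-j-1}$. By
Observation~\ref{obs:cantor}(a), there are $O(2^j)$ pieces of level $j$. The levels of
the pieces of a box sum to at most $L+O(1)$. Since $|S|\leq d-1$, the number of boxes
of type $S$ is at most $\sum_{k\leq L+O(1)}O\big((k+1)^{d-2}2^k\big)=O(L^{d-2}2^L)$.
\end{proof}

The next lemma is the heart of the construction. The bands of each axis are much finer
than those of the previous axis, so we can steer the coordinates into the right colour
one after another.

\begin{lemma} \label{lem:block}
Let $s\in W$, $b\in C$ and $u=(b-s)/2$. If $\prod_{i\in S}|u_i|\geq3^{-L}$ for some
$S\in\Fam$, then $s$ is hidden from $b$.
\end{lemma}
\begin{proof}
Note that $|u_i|\leq1$, and that $s+tu\in[-\frac12,\frac32]^d$ for $t\in[0,1]$. We
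construct closed intervals $[0,1]=E_0\supseteq E_1\supseteq\dots\supseteq E_d$, where
$E_i$ has length $w_i$. For $i\in S$, the set $\{s_i+tu_i:t\in E_i\}$ will lie in a
single piece of axis $i$, with colour $S$ and radius at least $\kappa|u_i|$.

If $i\notin S$, choose $E_i\subseteq E_{i-1}$ arbitrarily. If $i\in S$, then
$J=\{s_i+tu_i:t\in E_{i-1}\}$ is an interval of length $\ell=w_{i-1}|u_i|>0$. Since
$s_i\in K$, we have $\rho\leq|u_i|$ on $J$. Take the subinterval of $J$ and the range
$[a,a']$ given by Observation~\ref{obs:cantor}(c). Then $a'\leq|u_i|\leq1$, and
\[
 \ln\frac{a'}{a}\geq\frac{a'-a}{a'}\geq\frac{\ell}{72\,|u_i|}
 =\frac{w_{i-1}}{72}=3m\delta_i\geq(2m+1)\delta_i .
\]
Hence $[a,a']$ contains the whole range $[e^{-(2h+1)\delta_i},e^{-2h\delta_i}]$ for
some $h\geq0$ with $S_{h\bmod m}=S$. The radius of this band is at least
$a\geq w_{i-1}|u_i|/72\geq\kappa|u_i|$. Since $\rho$ has slope $\pm1$, one piece of the
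band contains a subinterval of $J$ of length at least
\[
 a(e^{\delta_i}-1)\geq\delta_i\ell/72=w_i|u_i| .
\]
Let $E_i$ be a corresponding interval of parameters $t$, of length $w_i$.

Now take any $t\in E_d$. For each $i\in S$, the $i$-th coordinate of $s+tu$ lies in a
piece of colour $S$. The product of the radii of these pieces is at least
$\kappa^d\prod_{i\in S}|u_i|\geq\kappa^d3^{-L}$. So $s+tu$ lies in a box of type $S$.
\end{proof}

\begin{lemma} \label{lem:few}
For every $b\in C$, at most $(6(L+1))^d\,2^{-\tau L}\,|W|$ witnesses are not hidden
from $b$.
\end{lemma}
\begin{proof}
Let $s$ be such a witness, and let $u=(b-s)/2$. Let $j_i$ be the largest integer in
$\{0,\dots,L\}$ with $|u_i|\leq3^{-j_i}$. We claim that $\sum_{i\in S}(j_i+1)\geq L$
for every $S\in\Fam$. This is clear if $j_i=L$ for some $i\in S$. Otherwise
$|u_i|>3^{-j_i-1}$ for all $i\in S$, and the claim follows from
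Lemma~\ref{lem:block}. Thus the numbers $(j_i+1)/L$ form a fractional cover of $\Fam$,
and so
\[
 \sum_{i=1}^d j_i\geq\tau L-d .
\]
There are at most $(L+1)^d$ vectors $(j_1,\dots,j_d)$. Each confines $s_i$ to an
interval of length $4\cdot3^{-j_i}$ centred at $b_i$. By
Observation~\ref{obs:cantor}(b), each accounts for at most
$\prod_i(3\cdot2^{L-j_i})\leq6^d\,2^{-\tau L}|W|$ witnesses.
\end{proof}

Apply Lemma~\ref{lem:dents} to this scene. The resulting simple polyhedron has
$O(L^{d-2}2^L)$ vertices. By Lemma~\ref{lem:few}, it takes at least
$2^{\tau L}/(6(L+1))^d$ beacons to attract all the witnesses. Given a large $n$, we can
choose $L=O(\log n)$ with $2^L=\Omega(n/\log^{d-2}n)$ so that there are at most $n$
vertices. Since $\tau(d-2)+d\leq d^2$, where $\tau(d-2)$ is here the product of $\tau$
and $d-2$, the lower bound in Theorem~\ref{thm:coverage} follows.

\subsection{Proof of the upper bound for coverage} \label{subsec:upper}

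Let $P$ be any rectilinear set with $n$ vertices; connectivity is not needed here. Call
$p,q\in\bd P$ equivalent if $T_p=T_q$ and $p_i=q_i$ for all $i\in S(p)$. We call the
equivalence classes \emph{faces}. They are pairwise disjoint and finite in number, and
they need not be connected. The face $F$ containing $p$ has a \emph{type} $S(F)=S(p)$
and a \emph{flat}
\[
 \Lambda(F)=\{x\in\R^d:x_i=p_i\text{ for all }i\in S(F)\}.
\]
As $T_p$ is invariant along all other axes, $F$ is relatively open in $\Lambda(F)$.

\begin{lemma} \label{lem:incidence}
Each face $G$ meets the closures of at most $3^d$ faces. If it meets the closure of a
face $F\neq G$, then $S(G)\supsetneq S(F)$.
\end{lemma}
\begin{proof}
Let $q\in G$, and let $u$ be a sufficiently short vector with $q+u\in\bd P$. Near $q$
the set $P$ coincides with $q+T_q$, so the cone at $q+u$ depends only on $T_q$ and on
the signs of the coordinates of $u$. A coordinate $i$ can be pinned at $q+u$ only if
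$i\in S(G)$ and $u_i=0$. Hence the face $F$ of $q+u$ is determined by $G$ and by the
sign vector of $u$, which has at most $3^d$ values. Also $S(F)\subseteq S(G)$. If these
types are equal, then $u_i=0$ for all $i\in S(G)$, so $T_{q+u}=T_q$ and $F=G$. Every
face whose closure contains $q$ contains such a point $q+u$, and the lemma follows.
\end{proof}

Fix a real parameter $r>2$, and put $\lambda=3^dr$. Give each face $F$ the
\emph{weight} $\lambda^{|S(F)|}$. For an open box $Q$, let $\Phi(Q)$ be the total weight
of the faces that meet $Q$. A face $F$ \emph{spans} $Q$ if $\Lambda(F)\cap Q$ is
nonempty and contained in $F$.

\begin{lemma} \label{lem:spanning}
The faces that meet $Q$ without spanning it have total weight at most $\Phi(Q)/r$. The
types of the faces that span $Q$ form an intersecting family.
\end{lemma}
\begin{proof}
If $F$ meets $Q$ without spanning it, then $F\cap Q$ is a nonempty, proper, relatively
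open subset of the connected set $\Lambda(F)\cap Q$. So $Q$ contains a point of the
closure of $F$ that is not in $F$. Charge $F$ to the face $G$ of this point. By
Lemma~\ref{lem:incidence}, $G$ is at least $\lambda$ times as heavy as $F$, and it is
charged at most $3^d$ times. The total weight charged is thus at most
$3^d\Phi(Q)/\lambda=\Phi(Q)/r$.

Suppose that $F$ and $F'$ span $Q$ and have disjoint types. Types are nonempty, so
$F\neq F'$. Since $Q$ is a product of intervals, $\Lambda(F)$ and $\Lambda(F')$ have a
common point in $Q$. This point lies in both $F$ and $F'$, which is impossible.
\end{proof}

In what follows, to \emph{cut} an open box is to split it by a hyperplane orthogonal to
an axis, and to keep the two open parts.

\begin{lemma} \label{lem:round}
Every open box $Q$ can be cut repeatedly into at most $2^{d^2}r^\tau$ open boxes $Q'$,
each with $\Phi(Q')\leq2\Phi(Q)/r$.
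\end{lemma}
\begin{proof}
Call a face \emph{red} if it spans $Q$. By Lemma~\ref{lem:spanning}, the types of the
red faces have a fractional cover $c$ with $\sum_ic_i\leq\tau$. We treat the axes
$i=1,\dots,d$ in turn, and at step $i$ we cut every current cell as follows.

For each type $S\ni i$, consider the red faces of type $S$ that meet the cell. Say
there are $M$ of them. Each has a constant $i$-th coordinate. Sort these $M$ values,
with multiplicity, and cut at every $(\lfloor M/r^{c_i}\rfloor+1)$-th one. This makes
at most $r^{c_i}$ cuts, and each resulting open slab meets at most $M/r^{c_i}$ of these
faces. Doing this for all types that contain $i$ divides the cell into at most
$2^{d-1}r^{c_i}+1\leq2^dr^{c_i}$ cells.

After step $d$ there are at most $2^{d^2}r^\tau$ cells. Of the red faces of any type
$S$, each cell meets a fraction of at most $\prod_{i\in S}r^{-c_i}\leq1/r$. Faces of
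one type have equal weights, so the red faces contribute at most $\Phi(Q)/r$ to
$\Phi(Q')$. By Lemma~\ref{lem:spanning}, so do the other faces.
\end{proof}

\begin{lemma} \label{lem:partition}
The space $\R^d$ can be cut repeatedly into $n^\tau2^{O(\sqrt{\log n})}$ open boxes,
none of which meets $\bd P$.
\end{lemma}
\begin{proof}
Put $\Phi_0=\Phi(\R^d)$. Faces are bounded, so only the $n$ vertices span $\R^d$.
Lemma~\ref{lem:spanning} gives $\Phi_0\leq\lambda^dn+\Phi_0/r$, and hence
$\Phi_0\leq2(3^dr)^dn$.

Let $k$ be the least integer with $(r/2)^k>\Phi_0$. Apply Lemma~\ref{lem:round}
recursively to depth $k$, starting from $\R^d$. Every final cell $Q$ has $\Phi(Q)<1$,
so it meets no face. The number of final cells is at most
\[
 \big(2^{d^2}r^\tau\big)^k=2^{(d^2+\tau)k}\,(r/2)^{k\tau}
 \leq2^{(d^2+\tau)k}\,(\Phi_0r/2)^\tau .
\]
Choose $r=2^{1+\sqrt{\log n}}$. Then $\Phi_0r\leq n\,2^{O(\sqrt{\log n})}$ and
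$k=O(\sqrt{\log n})$, which gives the stated bound.
\end{proof}

Each of these cells lies inside $P$ or outside $P$. The closures of the inner cells
partition $P$ into boxes. This completes the proof of Theorem~\ref{thm:coverage}.

\medskip
The same arguments settle the exponent for binary space partitions. A \emph{BSP} of a
family of boxes splits space recursively by hyperplanes, until the interior of each
cell meets at most one of the boxes.

\begin{corollary} \label{cor:bsp}
Any $n$ pairwise disjoint boxes in $\R^d$ have a BSP with
$n^\tau2^{O(\sqrt{\log n})}$ cells that uses only axis-parallel hyperplanes. Some
families of at most $n$ disjoint boxes need $\Omega(n^\tau/\log^{d^2}n)$ cells, even
if arbitrary hyperplanes are allowed.
\end{corollary}
\begin{proof}
For the upper bound, enlarge the boxes slightly, so that they are full-dimensional and
still disjoint. Their union has $2^dn$ vertices, and Lemma~\ref{lem:partition} applies.

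For the lower bound, take the boxes $R^+$ that Lemma~\ref{lem:dents} produces from the
scene of Lemma~\ref{lem:count}. Split each cell of a BSP along the facet hyperplanes of
the box that meets its interior, if there is one. This gives $O(1)$ closed convex parts
per cell. A part that contains a witness misses the interior of every $R^+$. Two
witnesses in the same part are therefore not hidden from each other. By
Lemma~\ref{lem:few}, there are at least $2^{\tau L}/(6(L+1))^d$ parts.
\end{proof}

We close this section with the case $d=3$, in which the lower-order factors can be
removed. The construction is a variant of Seidel's, arranged so that
Lemma~\ref{lem:dents} applies.

\begin{theorem} \label{thm:three}
To cover a rectilinear polyhedron in $\R^3$ with at most $n$ vertices,
$\Theta(n^{3/2})$ beacons are always sufficient and sometimes necessary, even if the
polyhedron is simple.
\end{theorem}
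\begin{proof}
Paterson and Yao~\cite{py92} proved that $n$ interior-disjoint axis-parallel rectangles
in $\R^3$ have an axis-parallel BSP of size $O(n^{3/2})$. The boundary of the
polyhedron splits into $O(n)$ such rectangles, so the polyhedron splits into
$O(n^{3/2})$ boxes.

For the lower bound, let $G=\{1000,2000,\dots,1000k\}$, $W=G^3$ and
$C=[0,1000(k+1)]^3$. Take indices modulo $3$, and let
$(\alpha_1,\alpha_2,\alpha_3)=(8,32,128)$. Define
\begin{align*}
 X_i&=\{x\in\R:\operatorname{dist}(x,G)\in[2,3]\cup[\alpha_i,\alpha_i+1]\},\\
 Y_i&=\{x\in\R:\operatorname{dist}(x,G)\in[0,1]\cup[\alpha_{i-1}/2,\alpha_{i-1}]\}.
\end{align*}
For each $i$, take all boxes whose $i$-th factor is a component of $X_i$, whose
$(i+1)$-th factor is a component of $Y_{i+1}$, and whose remaining factor is
$[0,1000k+500]$. Since $X_i\cap Y_i=\emptyset$ for each $i$, these $O(k^2)$ boxes are
pairwise disjoint, and we have a scene.

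Let $s\in W$ and $b\in C$ satisfy $\|b-s\|_\infty=|b_i-s_i|\geq256$, and put
$\theta=|b_{i+1}-s_{i+1}|/|b_i-s_i|\leq1$. Walk from $s$ towards $b$ until coordinate
$i$ has changed by $2$ if $\theta\leq\frac12$, or by $\alpha_i$ if $\theta>\frac12$. We
have not passed the midpoint. Coordinate $i$ is now in $X_i$ and coordinate $i+1$ is in
$Y_{i+1}$, so we are in a box. Thus $s$ is hidden from $b$. It follows that at most one
witness is not hidden from $b$. By Lemma~\ref{lem:dents}, there is a simple polyhedron
with $O(k^2)$ vertices that needs $k^3$ beacons.
\end{proof}

\section{Beacon-Based Routing} \label{sec:routing}

Both halves of Section~\ref{sec:coverage} transfer to routing with no asymptotic loss.

\begin{theorem} \label{thm:routing}
Every rectilinear polyhedron in $\R^d$ with $n$ vertices can be routed by
$n^{\tau}2^{O(\sqrt{\log n})}$ beacons. For every sufficiently large $n$, some simple
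rectilinear polyhedron with at most $n$ vertices needs $\Omega(n^\tau/\log^{d^2}n)$
beacons for routing. For $d=3$ the worst-case number is $\Theta(n^{3/2})$.
\end{theorem}

\subsection{Proof of the lower bound for routing}

Suppose that $B$ routes $P$, and fix any target $t\in P$. The first step of a route
from a point $s$ to $t$ shows that some point of $B\cup\{t\}$ attracts $s$. So
$B\cup\{t\}$ covers $P$, and the lower bounds of Theorems~\ref{thm:coverage}
and~\ref{thm:three} apply to $|B|+1$.

\subsection{Proof of the upper bound for routing}

Partition $P$ into $M$ boxes, as in Theorem~\ref{thm:coverage} or in the proof of
Theorem~\ref{thm:three}. Since $P$ is connected, so is the intersection graph of these
closed boxes. For each edge of a spanning tree of this graph, place a beacon in the
intersection of the two boxes. Given $s,t\in P$, follow the tree path from a box
containing $s$ to a box containing $t$, and list the beacons of its edges between $s$
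and $t$. Consecutive points of this list lie in a common box. By
Observation~\ref{obs:visible}, each is attracted by the next. Hence $M-1$ beacons route
$P$, which completes the proof of Theorem~\ref{thm:routing}.

\section{Concluding Remarks} \label{sec:conclusion}

In the plane, beacons improve on guards by a constant factor. We have seen that in
every dimension they have the same worst-case exponent as guards, and even as
partitions into boxes. For rectilinear polyhedra, the geometric part of finding this
exponent is now complete. What remains is the evaluation of $\tau(d)$, a finite problem
for each $d$, which for $d=157$ includes the existence of a projective plane of
order $12$.

For $d\geq4$ our upper and lower bounds still differ by a factor of
$2^{O(\sqrt{\log n})}$. We do not know whether the true order is always
$\Theta(n^{\tau(d)})$, as it is for $d=2$ and $d=3$. Our upper bound also depends on
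all faces being axis-parallel. It would be interesting to know whether the exponent
remains sublinear in $d$ for polyhedra bounded by $n$ arbitrary simplices.

\begin{thebibliography}{99}

\bibitem{aldana}
I.~Aldana-Galv\'an, J.~L. \'Alvarez-Rebollar, J.~C. Catana-Salazar,
N.~Mar\'in-Nev\'arez, E.~Sol\'is-Villarreal, J.~Urrutia, and C.~Velarde.
\newblock Beacon coverage in orthogonal polyhedra.
\newblock In {\em Proc. 29th Canadian Conf. Comput. Geom.}, pages 156--161, 2017.

\bibitem{bsv}
S.~W. Bae, C.-S. Shin, and A.~Vigneron.
\newblock Improved bounds for beacon-based coverage and routing in simple rectilinear
polygons.
\newblock arXiv:1505.05106, 2015.

\bibitem{biro}
M.~Biro.
\newblock {\em Beacon-based routing and guarding}.
\newblock PhD thesis, Stony Brook University, 2013.

\bibitem{bgikm}
M.~Biro, J.~Gao, J.~Iwerks, I.~Kostitsyna, and J.~S.~B. Mitchell.
\newblock Combinatorics of beacon-based routing and coverage.
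\newblock In {\em Proc. 25th Canadian Conf. Comput. Geom.}, 2013.

\bibitem{cm}
J.~Cleve and W.~Mulzer.
\newblock Combinatorics of beacon-based routing in three dimensions.
\newblock arXiv:1712.07416, 2017.

\bibitem{dms}
A.~Dumitrescu, J.~S.~B. Mitchell, and M.~Sharir.
\newblock Binary space partitions for axis-parallel segments, rectangles, and
hyperrectangles.
\newblock {\em Discrete Comput. Geom.}, 31:207--227, 2004.

\bibitem{furedi}
Z.~F\"uredi.
\newblock Matchings and covers in hypergraphs.
\newblock {\em Graphs Combin.}, 4:115--206, 1988.

\bibitem{hst}
J.~Hershberger, S.~Suri, and C.~D. T\'oth.
\newblock Binary space partitions of orthogonal subdivisions.
\newblock {\em SIAM J. Comput.}, 34:1380--1397, 2005.

\bibitem{kkk}
J.~Kahn, M.~Klawe, and D.~Kleitman.
\newblock Traditional galleries require fewer watchmen.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 4:194--206, 1983.

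\bibitem{mills}
W.~H. Mills.
\newblock Covering designs I: Coverings by a small number of blocks.
\newblock {\em Ars Combin.}, 8:199--315, 1979.

\bibitem{orourke}
J.~O'Rourke.
\newblock {\em Art Gallery Theorems and Algorithms}.
\newblock Oxford University Press, 1987.

\bibitem{py90}
M.~S. Paterson and F.~F. Yao.
\newblock Efficient binary space partitions for hidden-surface removal and solid
modeling.
\newblock {\em Discrete Comput. Geom.}, 5:485--503, 1990.

\bibitem{py92}
M.~S. Paterson and F.~F. Yao.
\newblock Optimal binary space partitions for orthogonal objects.
\newblock {\em J. Algorithms}, 13:99--113, 1992.

\bibitem{shermer}
T.~C. Shermer.
\newblock A combinatorial bound for beacon-based routing in orthogonal polygons.
\newblock arXiv:1507.03509, 2015.

\bibitem{toth}
C.~D. T\'oth.
\newblock Binary space partitions: Recent developments.
\newblock In {\em Combinatorial and Computational Geometry}, volume~52 of {\em MSRI
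Publications}. Cambridge University Press, 2005.

\bibitem{viglietta}
G.~Viglietta.
\newblock {\em Guarding and Searching Polyhedra}.
\newblock PhD thesis, University of Pisa, 2012. arXiv:1211.2483.

\end{thebibliography}

\end{document}
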